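\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cB{\mathscr{B}}
\newcommand\cO{\mathscr{O}}
\newcommand\cX{\mathscr{X}}
\newcommand\frm{\mathfrak{m}}
\newcommand\ed{\operatorname{ed}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\trdeg{\operatorname{trdeg}}

\begin{document}

\title[Essential dimension of weakly tame gerbes]{Essential dimension of weakly tame gerbes:\\ a short proof of the specialization inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a weakly tame \'etale gerbe over a discrete valuation ring, with generic fiber $\cX_K$ and special fiber $\cX_k$. Brosnan, Reichstein and Vistoli proved that $\ed_K\cX_K \geqslant \ed_k\cX_k$. We give a short elementary proof of this theorem, in full generality. After completion, the gerbe is the quotient of an unramified extension of the ring by an abstract finite group, and the inequality then follows from two computations in a polynomial ring.

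The same argument works over any valuation ring. It also shows that $\ed_K(G) \geqslant \ed_k(G/P)$ for every finite group $G$, where $p > 0$ is the characteristic of $k$ and $P$ is the largest normal $p$-subgroup of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a discretely valued field, $R$ its valuation ring, $\pi$ a uniformizer, and $k = R/\pi R$ the residue field, of characteristic $p \geqslant 0$. This paper concerns the way essential dimension changes between the two fibers of a gerbe over $R$.

We first recall the terminology. Let $\cX$ be an algebraic stack over a field $F$. The \emph{essential dimension} of an object of $\cX$ over an extension $F'/F$ is the least value of $\trdeg_F F_0$, taken over the intermediate fields $F_0$ to which the object descends. The supremum of these numbers is $\ed_F\cX$. For a finite group $G$ one sets $\ed_F(G) = \ed_F \cB_FG$.

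As in~\cite{brv18}, an \emph{\'etale gerbe} over $R$ is an algebraic stack which, \'etale locally on $\spec R$, is the classifying stack of a finite \'etale group scheme. A finite group is \emph{weakly tame at $p$} if either $p = 0$ or its only normal $p$-subgroup is $\{1\}$. An \'etale gerbe is \emph{weakly tame} if the automorphism group of each geometric point is weakly tame at the characteristic of that point. Our aim is a simpler proof of the following result of Brosnan, Reichstein and Vistoli.

\begin{theorem}[{\cite[Theorem~1.2]{brv18}}]\label{thm.main}
Every weakly tame \'etale gerbe $\cX$ over $R$ satisfies
\[ \ed_K \cX_K \geqslant \ed_k \cX_k . \]
\end{theorem}

The tame case, where the automorphism groups have order invertible in $k$, first appeared as \cite[Theorem~5.11]{brv11}, with a proof that is valid only in equal characteristic. Bresciani and Vistoli \cite[Theorem~1.2]{bv22} later extended the tame case to smooth stacks with finite linearly reductive stabilizers, by means of a valuative criterion involving root stacks~\cite{bv24}. (They use the words ``weakly tame'' in a different sense, and their result does not contain Theorem~\ref{thm.main}.) Related inequalities for group schemes and their torsors were studied by Tossici~\cite{tossici} and by Reichstein and Scavia~\cite{rs22}. The only earlier proof of the full Theorem~\ref{thm.main} that we know is the one in~\cite{brv18}.

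That proof has two parts. The constant case $\cX = \cB_RG$ is treated by valuation theory in \cite[Section~2]{brv18}. For the general case, \cite[Section~6]{brv18} introduces versal objects of stacks and constructs them from a vector bundle on $\cX$, whose total space is shown to be generically a scheme. A compression of the versal object is then extended over a valuation ring. This is done by passing to an \'etale cover where the gerbe is constant, applying the results of the first part, and descending. Finally, the valuative criterion of separatedness identifies the special fiber of the extension.

The proof below needs none of the constructions of the second part. Instead of trivializing the gerbe and descending, we enlarge the group. Over a complete $R$ we write $\cX = [\spec A/\Gamma]$, where $A$ is an unramified extension of $R$ and $\Gamma$ is an abstract finite group. From then on the general case is no harder than the constant one. The first part also becomes shorter. The ramification lemma \cite[Lemma~2.2]{brv18}, proved there by induction along the valuation filtration using linear reductivity, is replaced by one telescoping sum. We then specialize directly to an arbitrary object of $\cX_k$, by an explicit substitution.

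From \cite[Section~2]{brv18} we keep three ideas: reduce a compression of the regular representation modulo $\pi$, show that the kernel of the reduced action is a normal $p$-subgroup, and bound the transcendence degree by clearing denominators. No result of that paper is used. The other tools are classical. Lemma~\ref{lem.special} is the usual argument for the versality of a linear representation (cf.~\cite{br97} and \cite[Section~5]{serre-ci}), the telescoping sum is a variant of Minkowski's argument on torsion in congruence subgroups, and Lemma~\ref{lem.quotient} is the standard Galois closure construction (cf.~\cite[Th\'eor\`eme~6.1]{lmb}). Our contribution is to show that these tools suffice.

Section~\ref{sect.quotient} treats quotients $[\spec A/\Gamma]$ and requires no knowledge of stacks. Section~\ref{sect.wild} gives an application that is not needed for Theorem~\ref{thm.main}. The reduction of Theorem~\ref{thm.main} to the quotient case is in Section~\ref{sect.proof}.

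\section{Proof of Theorem~\ref{thm.main} in the quotient case}\label{sect.quotient}

In this section $A$ is a finite \'etale local $R$-algebra, and hence a discrete valuation ring with uniformizer $\pi$. A finite group $\Gamma$ acts on $A$ by $R$-algebra automorphisms, not necessarily faithfully, and $G$ denotes the kernel of its action on the field $A/\pi A$. The constant case is $A = R$, $\Gamma = G$.

Let $B$ be an $A$-algebra on which $\Gamma$ acts by ring automorphisms, so that $A \to B$ is equivariant. We call $B$ a \emph{Galois algebra with base $B^\Gamma$} if $\spec B \to \spec B^\Gamma$ is a $\Gamma$-torsor. This means that $B$ is finite and faithfully flat over $B^\Gamma$, and that the map
\[ B \otimes_{B^\Gamma} B \longrightarrow \prod_{\gamma \in \Gamma} B, \qquad b \otimes b' \longmapsto \bigl(b\,\gamma(b')\bigr)_\gamma \tag{$*$} \]
is bijective. By definition, the objects of the stack $[\spec A/\Gamma]$ over an $R$-algebra $C$ are the Galois algebras with base $C$. We use two basic facts about torsors \cite[Theorems~1.3 and~3.4]{chr}.

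\begin{itemize}
\item[(a)] $B$ is Galois if and only if, for each $\gamma \neq 1$, the elements $\gamma(b) - b$ with $b \in B$ generate the unit ideal. For a field, this says that the action is faithful.
\item[(b)] An equivariant $A$-algebra homomorphism $B \to T$ between Galois algebras induces an isomorphism $B \otimes_{B^\Gamma} T^\Gamma \simeq T$.
\end{itemize}

Extend the action of $\Gamma$ to the polynomial ring
\[ S = A[x_\gamma : \gamma \in \Gamma] \]
by $\sigma(x_\gamma) = x_{\sigma\gamma}$, and let $E$ be the fraction field of $S$. The localization $\cO$ of $S$ at the prime ideal $\pi S$ is a $\Gamma$-stable discrete valuation ring of $E$, with uniformizer $\pi$.

\begin{lemma}\label{lem.model}
Suppose that $G$ is weakly tame at $p$. Let $L \subseteq E$ be a $\Gamma$-stable subfield containing $A$, on which $\Gamma$ acts faithfully. Then $L \cap S[1/h]$ is a Galois algebra for some invariant $h \in S \smallsetminus \pi S$.
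\end{lemma}

\begin{proof}
Let $\Delta$ be the kernel of the action of $\Gamma$ on the image of $L \cap \cO$ in $\cO/\pi\cO$. This image contains $A/\pi A$, so $\Delta$ is a normal subgroup of $G$.

Suppose that $g \in \Delta$ has prime order $q \neq p$. Pick $z \in L$ with $u = g(z) - z \neq 0$. After multiplying $z$ by a power of $\pi$, we may assume that $u$ is a unit of $\cO$. Then
\[ 0 = u + g(u) + \dots + g^{q-1}(u) \equiv qu \not\equiv 0 \pmod{\pi\cO}, \]
which is absurd. So $\Delta$ is trivial if $p = 0$, and is a $p$-group if $p > 0$. By weak tameness, $\Delta = \{1\}$ in both cases.

Thus for each $\gamma \neq 1$ there is a $b_\gamma \in L \cap \cO$ such that $\gamma(b_\gamma) - b_\gamma$ is a unit of $\cO$. The finitely many elements $b_\gamma$ and $(\gamma(b_\gamma) - b_\gamma)^{-1}$ have a common denominator $h \in S \smallsetminus \pi S$. Replacing $h$ by $\prod_{\sigma \in \Gamma} \sigma(h)$ makes it invariant. Now $L \cap S[1/h]$ is Galois by~(a).
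\end{proof}

\begin{lemma}\label{lem.special}
Let $h \in S \smallsetminus \pi S$ be invariant, and let $T$ be a Galois algebra whose base is an infinite field $F$ over $k$. Then there is an equivariant $A$-algebra homomorphism $S[1/h] \to T$.
\end{lemma}

\begin{proof}
Let $e_1, \dots, e_n$ be a basis of $T$ over $F$, and let $y_1, \dots, y_n$ be variables fixed by $\Gamma$. The $A$-algebra homomorphism
\[ \psi \colon S \longrightarrow T[y_1, \dots, y_n], \qquad x_\gamma \longmapsto \sum_i \gamma(e_i)\, y_i \]
is equivariant. Its kernel is $\pi S$, because the field $A/\pi A$ embeds in $T$ and the matrix $(\gamma(e_i))$ is invertible over $T$ by~$(*)$. Hence $\psi(h)$ is a non-zero element of $T[y]^\Gamma = F[y]$. As $F$ is infinite, $\psi(h)(c) \neq 0$ for some $c \in F^n$. The composite of $\psi$ with evaluation at $c$ is equivariant and sends $h$ to a unit, so it extends to $S[1/h]$.
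\end{proof}

\begin{theorem}\label{thm.quotient}
Let $\cX = [\spec A/\Gamma]$. If $G$ is weakly tame at $p$, then $\ed_K \cX_K \geqslant \ed_k \cX_k$.
\end{theorem}

\begin{proof}
We may assume that $d = \ed_K\cX_K$ is finite. The field $E$ is a Galois algebra whose base contains $K$. So it descends to a Galois algebra $L \subseteq E$ whose base is a field with $\trdeg_K L^\Gamma \leqslant d$. Being a domain finite over a field, $L$ is itself a field. Lemma~\ref{lem.model} gives a Galois algebra $B = L \cap S[1/h]$.

Let $T$ be a Galois algebra whose base is a field $F$ over $k$. We must descend $T$ to a field of transcendence degree at most $d$ over $k$. If $F$ is finite, then $F$ itself will do. Otherwise Lemma~\ref{lem.special} gives, by restriction, an equivariant $A$-algebra homomorphism $\phi \colon B \to T$. By~(b), $T$ descends to the subfield $F_0 \subseteq F$ generated by the $k$-algebra $\phi(B^\Gamma)$.

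Any $d + 1$ elements of $B^\Gamma \subseteq L^\Gamma$ satisfy a non-zero polynomial relation over $K$. Scale it so that its coefficients lie in $R$ and one of them is a unit. Applying $\phi$, we obtain a non-zero relation over $k$ among the images of these elements. Therefore $\trdeg_k F_0 \leqslant d$.
\end{proof}

\section{An application to groups that are not weakly tame}\label{sect.wild}

The inequality $\ed_K(G) \geqslant \ed_k(G)$ can fail for the cyclic group of order $p^2$; see \cite[Example~3.1]{brv18}. The argument above gives a substitute that holds for all finite groups. We have not seen it in the literature.

\begin{proposition}\label{prop.wild}
Suppose that $p > 0$. Let $G$ be a finite group and $P$ its largest normal $p$-subgroup. Then $\ed_K(G) \geqslant \ed_k(G/P)$.
\end{proposition}

\begin{proof}
Take $A = R$ and $\Gamma = G$, and choose $d$ and $L$ as in the proof of Theorem~\ref{thm.quotient}. The group $G/P$ is weakly tame at $p$. It acts faithfully on $L^P$, fixing $\pi$ and preserving $L^P \cap \cO$. The proof of Lemma~\ref{lem.model}, applied to this action, gives a $G$-invariant $h \in S \smallsetminus \pi S$ such that $B = L^P \cap S[1/h]$ is Galois for the group $G/P$.

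Let $F$ be an infinite field over $k$. Its absolute Galois group has $p$-cohomological dimension at most $1$, so every continuous homomorphism from it to $G/P$ lifts to $G$; see \cite[II.2.2, Proposition~3 and I.3.4, Proposition~16]{serre-gc}. Thus every $G/P$-Galois algebra with base $F$ has the form $T^P$, for a $G$-Galois algebra $T$ with base $F$. The map $S[1/h] \to T$ of Lemma~\ref{lem.special} sends $B$ into $T^P$. By~(b), $T^P$ descends to the field generated by the image of $B^G \subseteq L^G$. As before, this field has transcendence degree at most $d$ over $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.proof}

It remains to put an arbitrary \'etale gerbe in the form considered in Section~\ref{sect.quotient}. Recall that over a henselian local ring every finite algebra is a product of local rings, and every \'etale covering is refined by the spectrum of a finite \'etale local algebra \cite[Tag~04GG]{stacks}.

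\begin{lemma}\label{lem.quotient}
Let $\cX$ be an \'etale gerbe over a henselian local ring $R$. Then $\cX \simeq [\spec A/\Gamma]$ for some finite \'etale local $R$-algebra $A$ and some finite group $\Gamma$ acting on $A$ over $R$.
\end{lemma}

\begin{proof}
There is a connected finite \'etale cover $U \to \spec R$ such that $\cX_U \simeq \cB_UH$, with $H$ a finite \'etale group scheme. The composite $U \to \cB_UH \to \cX$ is representable, finite, \'etale and surjective. In particular, $\cX$ is connected, and this cover has a constant degree $m$.

Let $Y \to \cX$ be the torsor, under the symmetric group $\Sigma_m$, of orderings of the fibers of $U \to \cX$. Explicitly, $Y$ is the complement of the diagonals, which are open and closed, in the $m$-fold product $U \times_\cX \dots \times_\cX U$. So $Y$ is finite \'etale over $U$, and hence is a finite \'etale $R$-scheme. Since $\cX \simeq [Y/\Sigma_m]$ is connected, $\Sigma_m$ permutes the connected components of $Y$ transitively. Take for $\spec A$ one component, and for $\Gamma$ its stabilizer.
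\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Completing $R$ does not change $\cX_k$. It cannot increase $\ed_K\cX_K$ either: if an object over an extension of $\widehat K$ descends to a subfield $F_0 \supseteq K$, then it descends to $\widehat K F_0$, and $\trdeg_{\widehat K} \widehat K F_0 \leqslant \trdeg_K F_0$. So we may assume that $R$ is complete, and write $\cX = [\spec A/\Gamma]$ by Lemma~\ref{lem.quotient}.

The automorphism group of a geometric point $\spec \overline k \to \spec A \to \cX$ of the special fiber is its stabilizer in $\Gamma$. This is the kernel $G$ of the action on $A/\pi A$. Hence $G$ is weakly tame at $p$, and Theorem~\ref{thm.quotient} applies.
\end{proof}

\begin{remark}\label{rem.valuation}
Theorem~\ref{thm.main} holds for an arbitrary valuation ring $(R, \frm)$. In place of the completion use the henselization, which is a valuation ring with the same residue field \cite[Tag~0ASK]{stacks}. In Section~\ref{sect.quotient}, replace the ideals generated by $\pi$ with those generated by $\frm$. Since $S$ is a free $R$-module, each non-zero element of $S$ is the product of a non-zero element of $R$ and an element outside the prime ideal $\frm S$. Hence $S$ is a domain, and $E^* = K^*\cO^*$ for $\cO = S_{\frm S}$. In Lemma~\ref{lem.model} we can therefore make $u$ a unit by multiplying $z$ by an element of $K^*$. The rest of the proof is unchanged.
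\end{remark}

\end{document}
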